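\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\inte}{Int}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Handel's fixed point theorem for arbitrary sets of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems of Handel, Le Calvez and Xavier produce a fixed point of an orientation preserving homeomorphism of the open disk from finitely many orbits whose limit points on the circle form a suitable cycle of links. We determine all the sets of links, of any cardinality, that force a fixed point. Besides the cycles of non-zero index there is exactly one further obstruction, which involves infinitely many links. The proof relies on classical Brouwer theory and needs less than the usual extension hypothesis. It also extends Xavier's fixed point theorem to polygons of any topology in a hyperbolic surface.
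\end{abstract}

\section{Introduction}

Handel's theorem \cite{handel} detects a fixed point of an orientation preserving homeomorphism $f$ of the open unit disk $\D$ from the way a few orbits reach the circle $S^1=\partial\D$. A {\it link} is an ordered pair $(\alpha,\om)$ of distinct points of $S^1$, drawn as an oriented chord. Two links {\it cross} if their endpoints are distinct and interlaced. A {\it cycle of links} is a family $(\ell_i)_{i\in\Z/n\Z}$ in which each $\ell_i$ crosses $\ell_{i+1}$. Handel considers a cycle of links $(\alpha_i,\om_i)$ whose chords run around a convex polygon, all in the same sense. He assumes that $f$ extends to $\overline\D$ and has an orbit going from $\alpha_i$ to $\om_i$ for each $i$. Le Calvez \cite{patrice} required the extension only at the points $\alpha_i,\om_i$, and found a simple closed curve of index $1$. See \cite{notes,morse} for further proofs.

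Xavier \cite{x1} let the edges of a compact convex polygon $P\subset\D$ carry arbitrary orientations. Let $\delta(P)$ be the number of vertices at which both edges arrive or both edges leave, and put $i(P)=1-\delta(P)/2$. Under Le Calvez's hypothesis, and for distinct endpoints, she obtained a fixed point when $i(P)\neq0$ and a curve of index $1$ when $i(P)=1$. In \cite{x2} she allowed endpoints to coincide, and described the {\it finite} families of links that force a fixed point.

We settle this question for all sets of links. The answer does not reduce to the finite case.

\medskip

We say that $f\in\homeo^+(\D)$ {\it realizes} the link $(\alpha,\om)$, by the orbit of $z$, if there is a path $\Gamma:\R\to\D$ with $\Gamma(k)=f^k(z)$ for all $k\in\Z$, such that both $\Gamma$ and $f\circ\Gamma$ tend to $\alpha$ at $-\infty$ and to $\om$ at $+\infty$. This holds whenever the orbit goes from $\alpha$ to $\om$ and $f$ extends continuously to these two points: join consecutive points of the orbit by segments. Some condition beyond the convergence of the orbit is necessary \cite{x2}. A set $\cL$ of links {\it forces a fixed point} if every $f$ that realizes all its links has a fixed point in $\D$.

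We identify $S^1$ with $\R/\Z$ and measure angles in full turns. A {\it lift} of a link $(\alpha,\om)$ is a pair $(a,b)\in\R^2$ that projects onto it, with $a<b<a+1$. Two lifts $(a,b)$ and $(a',b')$ are {\it compatible} if
$$a\le b'\le a+1\qquad\hbox{and}\qquad a'\le b\le a'+1 .$$
A {\it grading} of $\cL$ is a choice of one lift for each link. Given a grading, a {\it ladder} is a finite or infinite sequence $\ell_1,\ell_2,\dots$ in $\cL$ such that consecutive terms are incompatible, and the endpoints of the $\ell_n$ bound closed arcs $S_1\supsetneq S_2\supsetneq\cdots$ of $S^1$. The grading is {\it admissible} if:

\begin{itemize}
\item[(G1)] links that cross are compatible;
\item[(G2)] there is no infinite ladder for which $\bigcap_n S_n$ contains both endpoints of a link of $\cL$.
\end{itemize}

Our main result is the following.

\begin{teo}\label{main}
For an arbitrary set $\cL$ of links, the following are equivalent:
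\begin{enumerate}
\item $\cL$ does not force a fixed point;
\item $\cL$ is realized by a homeomorphism of $\overline\D$ whose fixed point set is $S^1$;
\item $\cL$ has an admissible grading.
\end{enumerate}
\end{teo}

The set $\cL$ may be uncountable, and its links may share endpoints.

Condition (G1) accounts for the known fixed point theorems. Define the {\it index} of a cycle of links as the sum of the angles from $\ell_i$ to $\ell_{i+1}$, each taken in $(-\frac12,\frac12)$. For the cycle that bounds a polygon $P$, numbered counterclockwise, the index is $i(P)$.

\begin{cor}\label{cycles}
A cycle of links of non-zero index forces a fixed point. Conversely, suppose that for every $\varepsilon>0$ only finitely many chords of $\cL$ are longer than $\varepsilon$. If $\cL$ forces a fixed point, then it contains such a cycle.
\end{cor}

Condition (G2) gives a fixed point theorem in which no two links cross.

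\begin{cor}\label{disjoint}
Let $\cL$ be a set of links whose closed chords are pairwise disjoint. Then $\cL$ forces a fixed point if and only if it contains links $\ell_1,\ell_2,\dots$ and $\ell_\infty$ such that each $\ell_{n+1}$ separates $\ell_n$ from $\ell_\infty$, and $\ell_\infty$ lies alternately to the left and to the right of $\ell_n$.
\end{cor}

\begin{ex}\label{shear}
Take the horizontal chords at heights $-\frac12,-\frac13,-\frac14,\dots$ with alternating orientations, and one more horizontal chord at height $\frac12$. This set forces a fixed point, and no longer does if the last chord is removed. It is realized by the time-one map of a vector field $g(y)(1-x^2-y^2)\,\partial_x$. For that map, every simple closed curve without fixed points has index $0$.
\end{ex}

\begin{ex}
The set of all links with $\mathrm{Re}\,\alpha<\mathrm{Re}\,\om$ forces a fixed point, since it contains almost vertical links as in Corollary \ref{disjoint}. None of its finite subsets does, since all its cycles have index $0$.
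\end{ex}

The grading that we attach to a fixed point free homeomorphism is canonical, so it behaves well under symmetries. Regard $\D$ as the Klein model of the hyperbolic plane. Let $M=\D/G$, where $G$ is a discrete torsion free group of orientation preserving isometries. A {\it polygon} in $M$ is a compact subsurface $P$ each of whose boundary components is a broken geodesic with at least one vertex, with interior angles less than a half turn. Orient its edges arbitrarily and put
$$i(P)=\chi(P)-\tfrac12\,\delta(P).$$
We say that $f$ realizes $P$ if it realizes the oriented chords that contain the lifts of the edges.

\begin{teo}\label{surf}
Let $f\in\homeo^+(\D)$ commute with $G$ and realize a polygon $P\subset M$. If $i(P)\ne0$, then $f$ has a fixed point.
\end{teo}

This applies to the natural lift of any homeomorphism of $M$ isotopic to the identity. For trivial $G$ it contains the fixed point assertion of \cite{x1}. In general it does not follow from the case of the disk. For instance, let $M$ be a torus with one funnel, and let $P$ be bounded by a coherently oriented cycle of geodesics in the funnel, of which only consecutive ones cross. Then $i(P)=-1$, but by Corollary \ref{cycles} the lifted links alone force no fixed point.

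We do not extend the assertion of \cite{patrice,x1} about curves of index $1$. Example \ref{shear} shows that a set of links can force a fixed point without forcing any curve of non-zero index.

Several ingredients come from earlier work. Lemma \ref{conn} is essentially due to Le Roux \cite[Section 1]{notes}, and we follow his argument; see also \cite[Corollary 6.3]{handel}. Perturbation inside a free disk is Franks' method \cite{franks}, and following the direction of secants is Hopf's \cite{hopf}. Our grading is close in spirit to Le Roux's index of a pair of orbits \cite{index}. Lemma \ref{adj} is related to the fact, proved by Franks and Handel \cite[Section 8]{fh}, that no free disk meets two orbits of a multiple Reeb class.

\section{Preliminaries}

\subsection{Brouwer theory background}

A {\it Brouwer homeomorphism} is an element of $\homeo^+(\D)$ without fixed points. In this subsection and the next, $f$ is such a map. We write $z_k=f^k(z)$ and denote the orbit of $z$ by $O(z)$. A set is {\it free} if it is disjoint from its image. A {\it translation arc} at $z$ is an injective path $\gamma:[0,1]\to\D$ from $z$ to $f(z)$ with $\gamma\cap f(\gamma)=\{f(z)\}$. These arcs form a space $\cT(z)$, with the uniform topology.

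\begin{prop}[\cite{brouwer,franks,guillou}]\label{brouwer}
A free topological disk, open or closed, is disjoint from all its other iterates. If $\gamma$ is a translation arc, then the path $\Lambda_\gamma:\R\to\D$ given by $\Lambda_\gamma(k+t)=f^k(\gamma(t))$, for $k\in\Z$ and $t\in[0,1]$, is injective.
\end{prop}

Thus $f$ has no periodic point. A free arc can be thickened to a free disk, so it meets each orbit at most once.

We write $\sigma\cdot\sigma'$ for the algebraic intersection number of two paths, each of which avoids the endpoints of the other. It is additive, invariant under $f$, and unchanged by small perturbations of the paths. If $\sigma$ is a loop, it is, up to sign, the difference between the winding numbers of $\sigma$ around the two endpoints of $\sigma'$.

\subsection{The space of translation arcs}

A closed topological disk $D\subset\D$ is {\it critical} if $\inte D$ is free and $D$ is not. Then $D\cap f^k(\inte D)=\emptyset$ for all $k\neq0$. In particular, an arc of $D$ with at most one point on $\partial D$ is free.

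Let $z\in\inte D$ and $y\in D\cap f(D)$. Join $z$ to $y$, and $f^{-1}(y)$ to $z$, by two arcs that meet only at $z$ and lie in $\inte D$ apart from $y$ and $f^{-1}(y)$. The first arc, followed by the image of the second, is a translation arc at $z$. It lies in $\inte D\cup\{y\}\cup f(\inte D)$.

A {\it chart} at $z$ is an orientation preserving homeomorphism $\varphi:\C\to\D$ with $\varphi(0)=z$. Put $F=\varphi^{-1}f\varphi$ and
$$r(\varphi)=\min_{x\in\C}\ \max(|x|,|F(x)|).$$
Then $D=\varphi(\{|x|\le r(\varphi)\})$ is critical, and every minimizer $x$ satisfies $|x|=|F(x)|=r(\varphi)$. Let $\gamma(\varphi,x)\in\cT(z)$ be the arc $\varphi([0,F(x)])$ followed by $f\varphi([x,0])$.

\begin{lema}\label{conn}
The space $\cT(z)$ is connected.
\end{lema}

\begin{proof}
Let $\mu$ be a locally constant function on $\cT(z)$. It does not depend on the parametrization of the arcs. We show in three steps that it is constant.

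First, $\mu(\gamma(\varphi,x))$ does not depend on the minimizer $x$. Let $x'$ be another one. We cannot have $x'=F(x)$, for then $\varphi([x,F^2(x)])$ would be a free arc containing two points of an orbit. Likewise $x\ne F(x')$. So the Jordan curve $\gamma(\varphi,x)\cup\gamma(\varphi,x')$ meets its image only at $f(z)$. Let $\Delta$ be the closed disk that it bounds. Neither of $\Delta$ and $f(\Delta)$ contains the other, since $f$ has no fixed point. Hence $\Delta\cap f(\Delta)=\{f(z)\}$. Every arc from $z$ to $f(z)$ in $\Delta$ is therefore a translation arc, and our two arcs are joined by a path in $\cT(z)$.

Second, this value does not depend on $\varphi$. Any two charts at $z$ are joined by a path of charts $(\varphi_t)$, because $\homeo^+(\C)$ is path connected \cite{kneser}. Let $t_n\to t$, and let $x_n$ be a minimizer for $\varphi_{t_n}$. A subsequence of $(x_n)$ converges to a minimizer $x$ for $\varphi_t$, and along it $\gamma(\varphi_{t_n},x_n)\to\gamma(\varphi_t,x)$. So the value is locally constant in $t$.

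Third, every $\gamma\in\cT(z)$ has the form $\gamma(\varphi,x)$, up to parametrization. Pick an interior point $y$ of $\gamma$, and let $\sigma$ be the open subarc of $f^{-1}(\gamma)\cup\gamma$ from $f^{-1}(y)$ to $y$. Each of $\sigma$ and $f(\sigma)$ avoids the closure of the other, so they have disjoint neighbourhoods $U$ and $V$. By the Schoenflies theorem, some chart at $z$ maps $(-1,1)$ onto $\sigma$, respecting orientations, and maps the open unit disk into $U\cap f^{-1}(V)$. For this chart $\gamma=\gamma(\varphi,-1)$.
\end{proof}

\begin{lema}\label{small}
If the orbit of $z$ realizes $(\alpha,\om)$, then there are arcs $\gamma_k\in\cT(z_k)$ that converge to $\alpha$ as $k\to-\infty$ and to $\om$ as $k\to+\infty$.
\end{lema}

\begin{proof}
The set $\Gamma([k,k+1])$ contains an arc $\beta_k$ from $z_k$ to $z_{k+1}$. Take a chart $\varphi$ at $z_k$ that maps the closed unit disk onto a thin neighbourhood $N_k$ of $\beta_k$. Since $N_k$ is not free, $r(\varphi)\le1$. So $N_k\cup f(N_k)$ contains a translation arc at $z_k$. Both $\beta_k$ and $f(\beta_k)$ have the required limits, so it suffices to take the $N_k$ thin enough.
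\end{proof}

\subsection{Graded links}

The {\it direction} of a lift $(a,b)$ is $\tau=\frac{a+b}2+\frac14$. It is a real determination of $\arg(\om-\alpha)$, and each determination comes from exactly one lift. Lifts of two crossing links are compatible exactly when $a<a'<b<b'<a+1$, up to exchanging them. Hence, for crossing links,
\begin{equation}\label{tau}
\hbox{the lifts are compatible}\iff|\tau-\tau'|<\tfrac12 .
\end{equation}

To a lift we associate the increasing sequence $(s_k)_{k\in\Z}$ with $s_0=a$, $s_1=b$ and $s_{k+2}=s_k+1$. Compatibility means that $s_k\le s'_{k+1}$ and $s'_k\le s_{k+1}$ for all $k$. We call $[s_c,s_{c+1}]$ the {\it side of degree} $c$. The parity of $c$ records the orientation of the link.

\begin{lema}\label{sides}
Let $[u,v]$ and $[u',v']$ be sides of two lifts, of degrees $c$ and $c'$. Assume that $u<v'<u+1$ and $u'<v<u'+1$, as happens when one side contains the other. Then the lifts are compatible exactly in the following cases:
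\begin{itemize}
\item $c'=c$;
\item $c'=c+1$, $u\le u'$ and $v\le v'$;
\item $c'=c-1$, $u'\le u$ and $v'\le v$.
\end{itemize}
\end{lema}

\begin{proof}
By symmetry, let $d=c'-c\ge0$. Put $E_k=s_{c+k}$ and $E'_k=s'_{c'+k}$. The assumption says that $E_k<E'_{k+1}$ and $E'_k<E_{k+1}$ for all $k$. Compatibility says that $E'_{k-d}\le E_{k+1}$, which is automatic, and that $E_k\le E'_{k+1-d}$. The latter holds for $d=0$ and fails for $d\ge2$. For $d=1$ it means $u\le u'$ and $v\le v'$.
\end{proof}

The arcs $S_n$ of a ladder lift to decreasing sides $[u_n,v_n]$, of degrees $c_n$. By Lemma \ref{sides}, $c_{n+1}\ne c_n$, and
\begin{equation}\label{steps}
c_{n+1}=c_n+1\ \Rightarrow\ v_{n+1}<v_n,\qquad\quad c_{n+1}=c_n-1\ \Rightarrow\ u_{n+1}>u_n .
\end{equation}

\begin{lema}\label{four}
Assume {\rm(G1)}. Let $\ell,\ell'$ be incompatible, and let $m,m'$ be incompatible. Then one of $\ell,\ell'$ fails to cross one of $m,m'$.
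\end{lema}

\begin{proof}
Suppose that all four pairs cross, so that they are compatible. Let $s,s',t,t'$ be the sequences of $\ell,\ell',m,m'$. After renaming, $s'_{k+1}<s_k$ and $t'_{j+1}<t_j$ for some $k$ and $j$. By periodicity we can take $j\in\{k,k+1\}$. If $j=k$, then $s_k\le t'_{k+1}<t_k\le s'_{k+1}<s_k$, which is absurd. If $j=k+1$, then $t_k\le s'_{k+1}<s_k$ and $s_{k+1}\le t'_{k+2}<t_{k+1}$. So a side of $m$ contains a side of $\ell$, and these links do not cross.
\end{proof}

\section{The grading of a Brouwer homeomorphism}

In this section $f$ is a Brouwer homeomorphism. We fix a continuous determination $A:\D\to\R$ of $\arg(f(x)-x)$. Our goal is:

\begin{prop}\label{nec}
If $f$ realizes $\cL$, then $\cL$ has an admissible grading.
\end{prop}

\subsection{Angles at infinity}

Let $(z_k)_{k\in\Z}$ be any sequence of distinct points of $\D$. Let $\gamma_k$ be a path in $\D$ from $z_k$ to $z_{k+1}$ that avoids the other $z_j$. A {\it system of angles} is a family of real determinations $\Theta_{jk}$ of $\arg(z_k-z_j)$, for $j<k$, such that:
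\begin{itemize}
\item $\Theta_{j,k+1}-\Theta_{jk}$ is the variation of $\arg(y-z_j)$ as $y$ runs along $\gamma_k$;
\item $\Theta_{jk}-\Theta_{j-1,k}$ is the variation of $\arg(z_k-x)$ as $x$ runs along $\gamma_{j-1}$.
\end{itemize}

\begin{lema}\label{ends}
Suppose that $\gamma_k$ converges to $\alpha$ as $k\to-\infty$ and to $\om$ as $k\to+\infty$, where $(\alpha,\om)$ is a link. Then $\Theta_{jk}$ has a limit $\tau$ as $j\to-\infty$ and $k\to+\infty$. The lift $(a,b)$ of direction $\tau$ satisfies, for all $j$ and $k$,
$$\Big|\lim_{m\to+\infty}\Theta_{jm}-b\Big|<\tfrac14,\qquad\Big|\lim_{m\to-\infty}\Theta_{mk}-a-\tfrac12\Big|<\tfrac14 .$$
In particular $a$ depends only on the points and angles with indices near $-\infty$, and $b$ only on those with indices near $+\infty$.
\end{lema}

\begin{proof}
Take disjoint convex neighbourhoods $U$ of $\alpha$ and $V$ of $\om$ in $\overline\D$. Take $N$ such that $\gamma_j\subset U$ for $j\le-N$ and $\gamma_k\subset V$ for $k\ge N$. There is a continuous determination $\vartheta$ of $\arg(y-x)$ on $U\times V$ with $\vartheta(z_j,z_k)=\Theta_{jk}$ for all such $j,k$. So $\tau=\vartheta(\alpha,\om)$.

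On $\overline\D\setminus\{\om\}$, the function $\arg(\om-x)$ has a continuous determination $\Phi$ with $|\Phi-b|<\frac14$. Since $|\tau-b|<\frac14$, we have $\Phi(\alpha)=\tau$, and so $\Phi=\vartheta(\cdot,\om)$ on $U$. Thus $\lim_m\Theta_{jm}=\Phi(z_j)$ for $j\le-N$. This equality passes from $j-1$ to $j$, by letting $k\to+\infty$ in the second defining property. So it holds for all $j$. The inequality for $a$ is proved in the same way, using $\arg(y-\alpha)$.
\end{proof}

Now let $z_k=f^k(z)$ and $\gamma\in\cT(z)$. As $\Lambda_\gamma$ is injective, $\arg(\Lambda_\gamma(t)-\Lambda_\gamma(s))$ has a continuous determination $\Theta(s,t)$ on $\{s<t\}$. We normalize it by $\Theta(s,s+1)=A(\Lambda_\gamma(s))$.

For integers $j<k$, the number $\Theta_{jk}(z)=\Theta(j,k)$ depends continuously on $\gamma$, and its class modulo $1$ is fixed. By Lemma \ref{conn} it does not depend on $\gamma$. Every element of $\cT(z_k)$ is an iterate of an element of $\cT(z)$. Therefore $(\Theta_{jk}(z))$ is a system of angles for {\it every} choice of arcs $\gamma_k\in\cT(z_k)$.

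If these arcs can be chosen to converge to the endpoints of a link, then Lemma \ref{ends} provides a lift of that link. We call it the {\it canonical lift} of the orbit, and write $\tau(z)$ for its direction. By Lemma \ref{small}, every orbit that realizes a link has a canonical lift.

\subsection{Adjacent orbits}

Two distinct orbits are {\it adjacent} if some free arc meets both. The links $(\alpha,\om)$ and $(\om,\alpha)$ are called {\it opposite}.

\begin{lema}\label{adj}
If two adjacent orbits realize links that are not opposite, then their canonical lifts are compatible.
\end{lema}

\begin{proof}
Choose points $z$ and $w$ of the two orbits in the interior of a free closed disk $B$. Let $(\alpha,\om)$ and $(\alpha',\om')$ be their links, with canonical lifts $(a,b)$ and $(a',b')$. We claim that
$$\alpha\ne\om'\ \Longrightarrow\ a<b'<a+1 .$$

Let $h$ be a homeomorphism supported in $B$ with $h(z)=w$. Then $g=f\circ h$ is a Brouwer homeomorphism. We choose the determination of $\arg(g(x)-x)$ that equals $A$ on the connected set $\D\setminus B$. Since $B$ meets each $f$-orbit at most once, $g^k(z)=z_k$ for $k\le0$ and $g^k(z)=w_k$ for $k\ge1$.

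For $|k|$ large, the arcs given by Lemma \ref{small} for $z$ and for $w$ avoid $B$, so they are also translation arcs of $g$. Hence the $g$-orbit of $z$ has a canonical lift, which is a lift of $(\alpha,\om')$. In a system of angles, $\Theta_{jk}$ is determined by $\Theta_{j,j+1}$ and the arcs $\gamma_j,\dots,\gamma_{k-1}$. So the angles of this $g$-orbit equal $\Theta_{jk}(z)$ near $-\infty$, and $\Theta_{jk}(w)$ near $+\infty$. By Lemma \ref{ends} its canonical lift is $(a,b')$. This proves the claim.

Symmetrically, $\alpha'\neq\om$ implies $a'<b<a'+1$. It remains to treat the case $\alpha=\om'$, $\alpha'\ne\om$, and the symmetric one. In that case $b'-a$ is an integer, and
$$a-1<b-1<a'<b'<a'+1<b+1<a+2 .$$
So $b'-a\in\{0,1\}$.
\end{proof}

Every proper subarc of a translation arc is free. So if $O(z)$ and $O(w)$ are distinct and not adjacent, the translation arcs at points of either orbit avoid the other orbit.

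\begin{lema}\label{zero}
Suppose that $O(z)$ and $O(w)$ realize different links and are not adjacent. Then $\gamma\cdot\eta=0$ for all $j,k$ and all $\gamma\in\cT(z_j)$, $\eta\in\cT(w_k)$. In particular the two links do not cross.
\end{lema}

\begin{proof}
The number $\gamma\cdot\eta$ is defined and locally constant on $\cT(z_j)\times\cT(w_k)$. By Lemma \ref{conn} it is a constant $I(j,k)$. Applying $f$ gives $I(j+1,k+1)=I(j,k)$. The links differ in their first or in their last endpoint. So, by Lemma \ref{small}, $I(j+n,k+n)=0$ for $n$ near $-\infty$ or for $n$ near $+\infty$. Hence $I(j,k)=0$.

If the links crossed, the two paths obtained by concatenating the arcs of Lemma \ref{small} would have intersection number $\pm1$. That number is a finite sum of terms $I(j,k)$.
\end{proof}

Lemmas \ref{adj} and \ref{zero} show that canonical lifts of crossing links are compatible. With (\ref{tau}), this already proves the fixed point assertions of \cite{handel,patrice,x1}.

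\subsection{Ladders}

We say that a link $\ell$ {\it lies between} $\ell^-$ and $\ell^+$ if one of the two open arcs of $S^1$ bounded by $\ell$ contains an endpoint of $\ell^-$, and the other contains an endpoint of $\ell^+$.

\begin{lema}\label{trap}
Let the orbits of $z^-,w,z^+$ realize $\ell^-,\ell,\ell^+$. Suppose that $\ell$ lies between $\ell^-$ and $\ell^+$, and that $O(w)$ is adjacent to neither $O(z^-)$ nor $O(z^+)$. Let $\gamma^\pm\in\cT(z^\pm)$, let $\kappa$ be a path in $\D$ from $z^-$ to $z^+$, and form the loop
$$\lambda=\kappa\ \gamma^+\ f(\kappa)^{-1}\ (\gamma^-)^{-1}.$$
Then some point of $O(w)$ lies on $\lambda$, or $\lambda$ has non-zero winding number around some point of $O(w)$.
\end{lema}

\begin{proof}
Suppose not. Take arcs $\eta_k\in\cT(w_k)$ as in Lemma \ref{small}, and put $\nu_k=\kappa\cdot\eta_k$. Only finitely many $\nu_k$ are non-zero.

Using the arcs of Lemma \ref{small} along suitable half-orbits of $z^-$ and $z^+$, extend $\kappa$ to a path whose two limit points are separated by $\ell$. Its intersection number with the concatenation of the $\eta_k$ is $\pm1$. The added arcs contribute nothing, by Lemma \ref{zero}. So $\sum_k\nu_k=\pm1$.

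On the other hand $\lambda\cdot\eta_k=0$ by our assumption, and $\gamma^\pm\cdot\eta_k=0$ by Lemma \ref{zero}. Therefore
$$\nu_k=f(\kappa)\cdot\eta_k=\kappa\cdot f^{-1}(\eta_k)=\kappa\cdot\eta_{k-1}=\nu_{k-1},$$
where the third equality holds because $\cT(w_{k-1})$ is connected. So all the $\nu_k$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
For each link of $\cL$ choose an orbit that realizes it, and take its canonical lift. We have seen that (G1) holds.

Suppose that (G2) fails. Then there is an infinite ladder $(\ell_n)$, with decreasing sides $[u_n,v_n]$ of degrees $c_n$, and there is a link $\ell_\infty$ with a side contained in all of these. We claim that, after passing to a subsequence,
\begin{itemize}
\item[$(*)$] every $\ell_{2n}$ is incompatible with $\ell_\infty$ and with every term of odd index.
\end{itemize}
We use Lemma \ref{sides}. If $(c_n)$ is unbounded, choose terms whose degrees differ by at least $2$ from one another and from that of $\ell_\infty$. Otherwise let $c^-<c^+$ be the lower and upper limits of $(c_n)$. There are two cases.

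Suppose $c^+\ge c^-+2$. Links of these two degrees are incompatible. One of $(u_n)$, $(v_n)$ is not eventually constant, so it never reaches the corresponding endpoint of $\ell_\infty$. Hence the degrees of the $\ell_n$ compatible with $\ell_\infty$ lie in a set of two consecutive integers, which misses $c^-$ or $c^+$. A subsequence alternating between $c^-$ and $c^+$, with the missed degree in the even places, satisfies $(*)$.

Suppose $c^+=c^-+1$. By (\ref{steps}), neither $(u_n)$ nor $(v_n)$ is eventually constant. Take a subsequence alternating between $c^-$ and $c^+$ along which both are strictly monotone. Among these links and $\ell_\infty$, compatibility now means equality of degrees. So $(*)$ holds, possibly after dropping the first term.

By Lemma \ref{adj}, the pairs listed in $(*)$ have non-adjacent orbits. Each $\ell_{2n}$ lies between $\ell_1$ and $\ell_\infty$. Apply Lemma \ref{trap} with one fixed loop $\lambda$, built from the orbits of $\ell_1$ and $\ell_\infty$. We find a point $x_n$ of the orbit of $\ell_{2n}$ in the convex hull of $\lambda$, which is a compact subset of $\D$.

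Take a critical disk $D$ whose interior contains an accumulation point of $(x_n)$, and take $n<m$ with $x_n,x_m\in\inte D$. Apply Lemma \ref{trap} again, with $z^-=x_n$, $z^+=x_m$ and $\ell=\ell_{2n+1}$. Choose $\kappa$ in $D$, and build both arcs $\gamma^\pm$ from $D$ and from the same point $y\in D\cap f(D)$. The resulting loop is the sum of a loop in $D$ and a loop in $f(D)$. So the orbit of $\ell_{2n+1}$ meets $D\cup f(D)$, and hence meets $D$. It is then adjacent to $O(x_n)$, a contradiction.
\end{proof}

\section{Realization of admissible gradings}

In this section $\cL$ carries an admissible grading. Our goal is:

\begin{prop}\label{suf}
The set $\cL$ is realized by a homeomorphism of $\overline\D$ whose fixed point set is $S^1$.
\end{prop}

We first locate the places where long ladders accumulate. Away from them, we merge the links into a locally finite graph. The grading then yields a vector field without zeros tangent to this graph, and we perturb its time-one map.

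\subsection{Where ladders accumulate}

Let $\cW$ be the family formed by the single points of $S^1$ and by the sets $\bigcap_nS_n$ of all infinite ladders. Its members are closed arcs or points. By (G2), none of them contains both endpoints of a link of $\cL$.

\begin{lema}\label{W}
The family $\cW$ is compact in the Hausdorff topology, and no two of its members cover $S^1$.
\end{lema}

\begin{proof}
Let $W\ne W'$ be arcs of $\cW$, given by ladders $(\ell_n)$ and $(\ell'_n)$. If they covered $S^1$, then $W'$ would contain both endpoints of $\ell_1$, which is excluded.

Suppose that their interiors meet, and say $W'\not\subset W$. Then $\inte W'$ contains an endpoint of $W$. So for large $n$ the link $\ell_n$ has one endpoint in $\inte W'$, and its other endpoint lies outside $W'$. Fix such an $n$. For large $m$, both $\ell_n$ and $\ell_{n+1}$ cross both $\ell'_m$ and $\ell'_{m+1}$, contrary to Lemma \ref{four}.

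The interiors are thus pairwise disjoint. So every sequence in $\cW$ has a subsequence that is constant or converges to a point.
\end{proof}

\begin{lema}\label{bounded}
Let $I,J\subset S^1$ be closed arcs such that no member of $\cW$ meets both. Then the ladders formed by links with one endpoint in $I$ and one in $J$ have bounded length.
\end{lema}

\begin{proof}
The arcs are disjoint, so they lift to intervals $\tilde I<\tilde J<\tilde I+1$. Each link in question has a side $[u,v]$ with $(u,v)\in\tilde I\times\tilde J$, and Lemma \ref{sides} applies to any two such sides. Two of these links cross if and only if $(u-u')(v-v')>0$. Along a ladder, reversed if necessary, $u$ is non-decreasing and $v$ is non-increasing.

Suppose that the lengths are unbounded. If the rectangle $\tilde I\times\tilde J$ is cut into four, a ladder splits into at most three consecutive pieces, each lying in one quarter. Repeating this, we find a point $(u_*,v_*)$ with arbitrarily long ladders in each of its neighbourhoods. Along a ladder, the signs of $u-u_*$ and $v-v_*$ change at most four times in all. So there is a pair $(\varepsilon_1,\varepsilon_2)\in\{-1,0,1\}^2$ such that, arbitrarily close to $(u_*,v_*)$, there are three-term ladders all of whose terms have these signs. This pair is not $(0,0)$.

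If $\varepsilon_1\varepsilon_2>0$, take one such ladder and then a much closer one. Each term of the first crosses each term of the second, contrary to Lemma \ref{four}. So $\varepsilon_1\varepsilon_2\le0$.

Let $\ell$ be a link with these signs, of degree $c$, and take a much closer three-term ladder. We claim that one of its terms is incompatible with $\ell$. Suppose not. If $\varepsilon_1\varepsilon_2<0$, Lemma \ref{sides} gives degree $c$ to all three terms, which is impossible. If one sign is zero, their degrees all lie in $\{c,c+1\}$ or all lie in $\{c-1,c\}$. Then the ladder has one step up and one step down. By (\ref{steps}) neither $u$ nor $v$ is constant on it, although one sign is zero. This proves the claim.

By induction we get a sequence of links with strictly nested sides converging to $[u_*,v_*]$, in which consecutive terms are incompatible. Either the sides $[u,v]$ decrease to $[u_*,v_*]$, or the sides $[v,u+1]$ decrease to $[v_*,u_*+1]$. In both cases we have an infinite ladder, and a member of $\cW$ that meets $I$ and $J$.
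\end{proof}

\subsection{A locally finite graph}

\paragraph{Types.}
A {\it cell} of level $n$ is an arc $[j2^{-n},(j+1)2^{-n})$ of $S^1$. For $W\in\cW$, let $W^n$ be the union of the cells of level $n$ whose closure meets $W$. These sets decrease with $n$. By Lemma \ref{W}, we can fix $n_0$ such that no two sets $W^{n_0}$ cover $S^1$.

The {\it level} of a link of $\cL$ is the least $n\ge n_0$ such that no $W^n$ contains both its endpoints. It is finite because $\cW$ is compact. The {\it type} of a link of level $n$ is the unordered pair of cells of level $n$ that contain its endpoints. Every link with one endpoint in each of these cells has the same level and type. The closures of the two cells satisfy the hypothesis of Lemma \ref{bounded}.

If $n>n_0$, the two cells lie in some $W^{n-1}$, and we choose one. The {\it span} of the type is the subarc of $W^{n-1}$ that has these cells at its two ends. We call the first cell $I$ and the last one $J$, for the positive orientation. If $n=n_0$, we name the cells $I$ and $J$ arbitrarily. By construction:
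\begin{itemize}
\item[(S1)] two spans never cover $S^1$;
\item[(S2)] a span of level $n$ does not contain both endpoints of a link of smaller level.
\end{itemize}

\paragraph{Bundles.}
Fix a type, and lifts $\tilde I<\tilde J<\tilde I+1$. Each link $\ell$ of this type has a side $[u,v]$ with $u\in\tilde I$ and $v\in\tilde J$. Let $c(\ell)$ be its degree. Let $\rho(\ell)$ be the greatest length of a ladder of links of this type, with decreasing sides, that ends at $\ell$.

A {\it bundle} is a non-empty set consisting of all the links with a given type and a given pair $(\rho,c)$. We order the bundles of each type lexicographically by $(\rho,c)$. The links of a bundle are pairwise compatible, and they all go from $I$ to $J$ or all go from $J$ to $I$.

\begin{lema}\label{bundles}
Each type has finitely many bundles. Moreover, let $\ell,\ell'$ have the same type, with $[u',v']\subsetneq[u,v]$. If the bundle of $\ell'$ comes strictly before that of $\ell$, then the two links are compatible, and $u=u'$ or $v=v'$.
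\end{lema}

\begin{proof}
The function $\rho$ is bounded by Lemma \ref{bounded}. Links whose degrees differ by at least $2$ are incompatible, so by (G1) their sides are nested. At most two links share a side. Hence unbounded degrees would give arbitrarily long ladders, and $c$ is bounded too.

If $\ell$ and $\ell'$ were incompatible, we would have $\rho(\ell')>\rho(\ell)$. So they are compatible. Suppose that $u<u'$ and $v'<v$. Then $c(\ell')=c(\ell)$. By Lemma \ref{sides}, $\ell'$ can replace $\ell$ at the end of any ladder, so $\rho(\ell')\ge\rho(\ell)$. This contradicts the order of the bundles.
\end{proof}

\paragraph{Gates.}
Take circles $C_n$, $n\ge n_0$, centred at $0$ and with radii increasing to $1$. A point lies {\it over} a cell if its argument is interior to that cell. Consider a bundle of level at most $n$, and a cell $K$ of level $n$ that contains an endpoint of one of its links. For each such pair we mark a point of $C_n$ over $K$, called a {\it gate}. The gates are distinct, and each circle carries finitely many. A bundle of level $n$ has exactly two gates on $C_n$. We order the gates as follows.

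On $C_{n_0}$, the gates over a cell are sorted according to the position of the other cell of their type, so that two bundles with a common cell never have interlaced gates. The bundles of one type are nested: if $x_1'<x_2'$ and $x_1<x_2$ are the arguments, in $\tilde I\cup\tilde J$, of the gates of an earlier and a later bundle, then $x_1'<x_1<x_2<x_2'$.

On $C_n$, $n>n_0$, the gates over $K$ come in three groups, in positive order:
\begin{enumerate}
\item those of the bundles of level $n$ whose span ends with $K$;
\item those of the bundles of smaller level, in the order that they have on $C_{n-1}$ over the cell containing $K$;
\item those of the bundles of level $n$ whose span begins with $K$.
\end{enumerate}
Within the first group and within the third, the bundles are nested. A shorter span goes inside a longer one, and for equal types a later bundle goes inside an earlier one.

\paragraph{Paths.}
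Join the two gates of each bundle of level $n_0$ by a straight segment. On the annulus between $C_{n-1}$ and $C_n$ use coordinates $(x,y)\in S^1\times[0,2]$, where $x$ is the argument, $y=2$ on $C_{n-1}$ and $y=0$ on $C_n$. In this annulus we draw two kinds of arcs.
\begin{itemize}
\item Let $x_1<x_2$ be the gates of a bundle of level $n$, read in its span. Join them by the parabola $y=(x-x_1)(x_2-x)$, $x_1\le x\le x_2$. It lies in $\{y<1\}$.
\item Let $(x,0)$ be a gate of a bundle of smaller level, over a cell $K$. Join it vertically to $(x,1)$. Continue by a segment, over the cell of level $n-1$ that contains $K$, to the gate of the same bundle on $C_{n-1}$.
\end{itemize}
We place the gates generically, so that only transverse double points occur away from them.

Each link $\ell\in\cL$ now has an injective path $\Gamma_\ell:\R\to\D$. It consists of the {\it trunk} (segment or parabola) of its bundle and of two {\it legs}. A leg follows the gates of the bundle over the successive cells that contain one endpoint of $\ell$. We orient $\Gamma_\ell$ so that it converges to the first endpoint of $\ell$ at $-\infty$ and to the last one at $+\infty$. The union $T$ of these paths is a locally finite oriented graph in $\D$, whose vertices are the gates and the double points.

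\begin{lema}\label{paths}
For $\ell\ne\ell'$, the set $\Gamma_\ell\cap\Gamma_{\ell'}$ is empty, a point, or a common subpath run in the same direction. If it is not empty, then $\ell$ and $\ell'$ are compatible and not opposite.
\end{lema}

\begin{proof}
Two links of the same bundle share the trunk and an initial part of each leg. Legs that have separated lie over disjoint cells and do not meet again. The lemma follows in this case.

Suppose that the bundles differ, and let $n$ be the larger of the two levels. Inside $C_n$, the paths meet once if their gates on $C_n$ are interlaced, and do not meet otherwise. This is clear for two segments. For two parabolas, (S1) lets us use one real coordinate $x$ for both, and the difference of their equations is affine. If the levels differ, the parabola can only meet the two vertical pieces of the other path in its annulus, and by (S2) at most one of them lies over its span.

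If the links have endpoints in a common cell of level $n$, then their gates on $C_n$ are not interlaced. This follows from the ordering rules, together with (S1) and (S2).

Outside $C_n$, two legs can meet only if they start over the same cell of level $n$. Their gates keep the same order as long as their endpoints share a cell. So the legs meet once if the endpoints are distinct and in the order opposite to that of the gates on $C_n$. Otherwise they do not meet.

Thus, if the links have at most one cell of level $n$ in common, their paths meet at most once, and only if the links cross. Then (G1) applies.

If they have two cells in common, they have the same type. Say that $\ell'$ is in the earlier bundle. The legs over $I$ meet if and only if $u<u'$, and those over $J$ meet if and only if $v'<v$. By Lemma \ref{bundles} these do not both happen. If one happens, then either the links cross or $[u',v']\subsetneq[u,v]$. They are then not opposite, and they are compatible by (G1) or by Lemma \ref{bundles}.
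\end{proof}

\subsection{The homeomorphism}

At each vertex of $T$, the incoming edges are consecutive in the cyclic order. So we can apply a homeomorphism of $\overline\D$, supported in small disks around the vertices and corners, which makes the edges smooth and gives all the edges at a vertex the same oriented tangent. Each $\Gamma_\ell$ is then a regular $C^1$ curve.

\begin{lema}\label{theta}
The argument of the oriented tangent to $T$ has a continuous determination $\theta:T\to\R$.
\end{lema}

\begin{proof}
The function $\arg(\Gamma_\ell(t)-\Gamma_\ell(s))$, $s<t$, extends continuously to $s=t$ by the argument of the tangent. Let $\Theta_\ell$ be its continuous determination on $\{s\le t\}$ whose limit at $(-\infty,+\infty)$ is the direction of the chosen lift of $\ell$. Put $\theta_\ell(\Gamma_\ell(t))=\Theta_\ell(t,t)$. It suffices to show that, at any common point $x$ of $\Gamma_\ell$ and $\Gamma_{\ell'}$, the integer $d=\theta_\ell(x)-\theta_{\ell'}(x)$ is zero.

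By Lemma \ref{paths}, the lifts $(a,b)$ and $(a',b')$ are compatible, and we may assume $\alpha\ne\om'$ after exchanging the links. Follow $\Gamma_\ell$ up to $x$, and $\Gamma_{\ell'}$ afterwards. By the same lemma, this is an injective regular curve from $\alpha$ to $\om'$. Take the determination of the argument of its secants that equals $\Theta_\ell$ on the first half. On the second half it equals $\Theta_{\ell'}+d$. Its values at integer parameters form a system of angles. By Lemma \ref{ends}, $(a,b'+d)$ is a lift of $(\alpha,\om')$, so $a<b'+d<a+1$. Since $a\le b'\le a+1$, we get $d=0$.
\end{proof}

We also need a classical fact: a homeomorphism between two compact totally disconnected subsets of the plane extends to a homeomorphism of the plane \cite[Chapter 13]{moise}. If the target set lies on a line, we can make the extension orientation preserving by composing with a reflection. It can then be taken with compact support.

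\begin{proof}[Proof of Proposition \ref{suf}]
{\it A flow.} Replace each vertex $q$ of $T$ by a small closed rectangle $R_q$ whose axis has direction $\theta(q)$. Take these rectangles pairwise disjoint and much smaller than their distance to $S^1$. Near $q$ the edges are graphs over the axis. So a small change, which moves tangents by less than a quarter turn, makes the edges pairwise disjoint. We arrange that each edge goes from the front side of one rectangle to the back side of another, is parallel to their axes near its ends, and meets no rectangle elsewhere.

The function $\theta$ carries over to the new edges, with the constant value $\theta(q)$ on $R_q$. Being real valued, it extends to a smooth function on $\D$. Let $X$ be a smooth vector field of argument $\theta$ with $0<|X(x)|\le1-|x|$. Choose its length so that $X$ is constant on each $R_q$ and crosses it in time $2$, and so that each edge is run in an integer time.

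The flow $(\psi_t)$ of $X$ is complete, and $\psi_1$ extends by the identity to $S^1$. As $X$ has no zero, it has no closed orbit, so $\psi_1$ has no fixed point in $\D$. Write $R_q=[-1,1]^2$, with $X=(1,0)$, and put $B_q=[-\frac13,\frac13]\times[-1,1]$. A point of $B_q$ leaves it within time $\frac23$, and then needs time at least $\frac43$ to return. So $B_q$ is free for $\psi_1$.

{\it A perturbation.} Let $e$ be an edge from $q$ to $q'$. The flow line that contains $e$ goes from the midline $\{0\}\times[-1,1]$ of $R_q$ to that of $R_{q'}$ in an integer time $n_e$. At the intermediate integer times it is on $e$. Take a short segment $U_e\subset\inte B_q$ of the first midline, around the starting point. We choose these segments so short that:
\begin{itemize}
\item the $U_e$ are pairwise disjoint, and so are the sets $\psi_{n_e}(U_e)\subset\inte B_{q'}$;
\item for $0<k<n_e$, the set $\psi_k(U_e)$ meets none of the disks $B_p$;
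\item for $0\le k\le n_e$, its diameter is less than the distance from $e$ to $S^1$.
\end{itemize}

Let $\Sigma_e$ be the space of bi-infinite oriented edge paths $\xi=(e_k)_{k\in\Z}$ of $T$ with $e_0=e$. It is compact, metrizable and totally disconnected, so there is an embedding $\iota_e:\Sigma_e\to U_e$. Let $\sigma$ be the shift. For each vertex $q$, consider the map
$$\psi_{n_e}(\iota_e(\xi))\longmapsto\iota_{e_1}(\sigma\xi),\qquad e\hbox{ ending at }q,\quad\xi\in\Sigma_e .$$
It is a homeomorphism between two compact totally disconnected subsets of $\inte B_q$, the second of which lies on the midline. Extend it to a homeomorphism $h_q$ supported in $B_q$. Let $h$ be equal to $h_q$ on each $B_q$ and to the identity elsewhere, and put $f=h\circ\psi_1$.

The disks $B_q$ are disjoint and free for $\psi_1$, so $f$ has no fixed point in $\D$. Their diameters tend to $0$, so $f$ extends by the identity to $S^1$. By construction $f^{n_e}(\iota_e(\xi))=\iota_{e_1}(\sigma\xi)$ for all $\xi\in\Sigma_e$. If $\xi$ is the edge path of $\Gamma_\ell$, the orbit of $\iota_e(\xi)$ follows $\Gamma_\ell$ at a distance that tends to $0$ in both directions. So it realizes $\ell$.
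\end{proof}

\section{Proof of the theorems}

\subsection{The disk}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nec} shows that 1 implies 3. Proposition \ref{suf} shows that 3 implies 2. Clearly 2 implies 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
By (\ref{tau}), condition (G1) says that $\tau'-\tau$ is the angle in $(-\frac12,\frac12)$ from $\ell$ to $\ell'$, whenever these links cross. Such directions can be chosen if and only if every cycle has index $0$. Under the finiteness assumption, the arcs of any infinite ladder shrink to a point, so (G2) holds for every grading.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disjoint}]
Condition (G1) is empty here. Links as in the statement have strictly nested sides whose degrees alternate in parity. By Lemma \ref{sides}, they violate (G2) for every grading.

Conversely, suppose that $\cL$ forces a fixed point, and grade it by requiring $a\in[0,1)$. Then (G2) fails for some ladder, with sides $[u_n,v_n]$ of degrees $c_n$. For this grading $c_n=2\lfloor u_n\rfloor$ if $c_n$ is even, and $c_n=2\lfloor v_n\rfloor-1$ if $c_n$ is odd. Both integer parts are eventually constant, and $c_{n+1}\ne c_n$. So the parity of $c_n$ eventually alternates, and a tail of the ladder is the required sequence.
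\end{proof}

\subsection{Hyperbolic surfaces}

\begin{proof}[Proof of Theorem \ref{surf}]
Suppose that $f$ has no fixed point. Each $g\in G$ is a homeomorphism of $\overline\D$ that maps segments to segments. So the direction of $f(x)-x$ is $G$-invariant, and it defines a continuous field $X$ of oriented directions on $M$.

We first check that the canonical lifts are equivariant. The action of $g$ on pairs of distinct points lifts to a homeomorphism $\hat g$ of
$$\{(x,y,t):\ x\ne y\in\overline\D,\ t\in\R,\ t\equiv\arg(y-x)\}$$
that commutes with $t\mapsto t+1$. As $g$ commutes with $f$, we can choose $\hat g$ so that it preserves the set of triples $(x,f(x),A(x))$. If $\gamma\in\cT(z)$, then $g\gamma\in\cT(gz)$. By continuity along $\Lambda_\gamma$, the map $\hat g$ sends $(z_j,z_k,\Theta_{jk}(z))$ to $(gz_j,gz_k,\Theta_{jk}(gz))$. If $O(z)$ realizes $(\alpha,\om)$, we get in the limit
$$\hat g(\alpha,\om,\tau(z))=(g\alpha,g\om,\tau(gz)).$$

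For $x\in\D$, the last coordinate of $\hat g(x,y,t)$ does not depend on $y$. Call it $g_x(t)$. The map $g_x$ lifts the action of $g$ on the directions at $x$, and $g_x(A(x))=A(gx)$. Sliding the first point along the chord $(\alpha,\om)$ shows that $g_x(\tau(z))=\tau(gz)$ for every $x$ on this chord.

For each edge of $P$, choose a lift and an orbit $O(z)$ that realizes its chord. Along the lifted edge, deform $A$ linearly to the constant $\tau(z)$. This projects to a homotopy from $X$ to the oriented tangent of the edge. Read on any other lift of the edge, it is a homotopy of real determinations from $A$ to some $\tau(gz)$.

At a lift of a vertex of $P$, the two lifted edges lie on crossing chords. By Lemmas \ref{adj} and \ref{zero} and by (\ref{tau}), the final values of their two homotopies differ by less than $\frac12$. Hence $X|_{\partial P}$ is homotopic to the field $Y$ that equals the oriented tangent along each edge, and turns by less than a half turn at each vertex.

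Run along $\partial P$ with $P$ on the left. At a vertex the tangent to $\partial P$ turns by the exterior angle $\varepsilon\in(0,\frac12)$. The field $Y$ turns by $\varepsilon-\frac12$ at the $\delta(P)$ vertices where the orientations of the edges disagree, and by $\varepsilon$ at the others. So $X$ makes $-\delta(P)/2$ turns with respect to the tangent to $\partial P$. Since $X$ has no singularity in $P$, the Poincar\'e--Hopf formula says that this number is $-\chi(P)$. Thus $i(P)=0$.
\end{proof}

\end{document}
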